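\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hQ}{\widehat{Q}_1}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tT}{\widetilde{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Lusztig's formula and Donkin's conjecture]{Lusztig's character formula implies Donkin's tilting module conjecture above the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group in characteristic $p>h$, where $h$ is the Coxeter number. We show that if Lusztig's character formula holds for the restricted simple $G$-modules, then Donkin's Tilting Module Conjecture holds for $G$, and every induced module has a good $p$-filtration. It follows that, for all $p>h$, Lusztig's formula is equivalent to Soergel's formula for the tilting modules $T(2(p-1)\rho+w_0\la)$ with $\la$ restricted.
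\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $\Bbbk$ of characteristic $p$, with Coxeter number $h$. For $p>h$ the characters of the tilting $G$-modules are given by $p$-Kazhdan--Lusztig polynomials \cite{RW1,AMRW}. The classical way to recover the simple characters from them is through Donkin's Tilting Module Conjecture \cite{D}, which asserts that $T(2(p-1)\rho+w_0\la)$ is indecomposable over the Frobenius kernel $G_1$ for every restricted weight $\la$. This holds for $p\ge 2h-2$ by work of Jantzen and Donkin, and for $p\ge 2h-4$ by Bendel, Nakano, Pillen and Sobaje \cite{BNPS3}. It fails for some small primes \cite{BNPS1,BNPS2}; see \cite{BNPS4} for a recent account. Sobaje \cite{S} avoided the conjecture by using a stable version of it, due to Parshall and Scott \cite{PS}, at the cost of passing to much larger weights.

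It is asked in \cite{BNPS3} whether the bound $2h-4$ can be lowered to $p>h$. The same is asked there about Jantzen's question on the existence of good $p$-filtrations of induced modules. That question has a positive answer for $p\ge h(h-2)$ by Andersen \cite{A2}, and for $p\ge 2h-2$ by Parshall and Scott \cite{PS} provided that Lusztig's character formula holds.

Our purpose is to show that, above the Coxeter number, both statements are consequences of Lusztig's formula. A subscript $\zeta$ refers to the quantum group at a primitive $p$th root of unity.

\begin{theorem}\label{T:main}
Let $p>h$. The following are equivalent.
\begin{itemize}
\item[(L)] $\ch L(\la)=\ch L_\zeta(\la)$ for all restricted $\la$.
\item[(T)] $\ch T(2(p-1)\rho+w_0\la)=\ch T_\zeta(2(p-1)\rho+w_0\la)$ for all restricted $\la$.
\end{itemize}
If they hold, then so do the following, for every $r\ge1$.
\begin{itemize}
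\item[(a)] For each $p^r$-restricted $\la$, we have $T(2(p^r-1)\rho+w_0\la)\cong\widehat Q_r(\la)$ over $G_rT$. In particular, every projective $G_r$-module lifts to $G$.
\item[(b)] For each $p^r$-restricted $\la$, the module $\St_r\otimes L(\la)$ is tilting.
\item[(c)] For each dominant $\la$, the module $\nabla(\la)$ has a filtration with factors $L(\mu)\otimes\nabla(\gamma)^{(r)}$, where $\mu$ is $p^r$-restricted and $\gamma$ is dominant.
\end{itemize}
\end{theorem}

Condition (L) is Lusztig's formula for restricted weights. The implication (T)$\Rightarrow$(L) is formal. The converse is not: (L) determines the projective $G_1$-modules, but says nothing directly about the tilting modules that contain them. By Sobaje's theorem, (L) does determine the tilting modules obtained by adding $p(p-1)\rho$ to the highest weight. The main step is to descend from these. We do so on the affine Grassmannian, by showing that an excess summand of maximal length cannot split off after convolution with the Steinberg module unless it has split off before. Part (c) then comes from a grading.

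The scope of the theorem should be stated plainly. It does not settle either question of \cite{BNPS3}, because (L) fails for many pairs $(G,p)$ with $p>h$ \cite{W}. We have not been able to prove or disprove Donkin's conjecture unconditionally for $h<p<2h-4$. What we show is that any counterexample with $p>h$ to Donkin's conjecture, to the Humphreys--Verma conjecture, or to Jantzen's question is also a counterexample to Lusztig's formula. Theorem \ref{T:length} gives a sharper form, valid for every $p>h$, which compares the two formulas one length at a time.

\section{Notation and Conventions}

We use the notation of \cite{J}, and assume throughout that $p>h$. The weight lattice is $X$, and $X_+$ and $X_1$ are the sets of dominant and restricted weights. The Weyl character of highest weight $\gamma$ is $\chi(\gamma)$. We set
\[
\sigma=(p-1)\rho,\qquad \St=L(\sigma),\qquad \la^\dagger=2\sigma+w_0\la\quad(\la\in X_1).
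\]
Let $W_{\rm ext}=W\ltimes pX$ act on $X$ by the dot action, and put
\[
\Lambda=X_1\cap W_{\rm ext}\cdot0,\qquad Y=(\sigma+X_+)\cap W_{\rm ext}\cdot0 .
\]
Each element of $Y$ is uniquely of the form $\la^\dagger+p\gamma$ with $\la\in\Lambda$ and $\gamma\in X_+$.

The projective cover $\hQ(\la)$ is a $G_1T$-summand of $T(\la^\dagger)$ \cite[II.E.9]{J}. On the quantum side, $T_\zeta(\la^\dagger)$ restricts to the projective cover of $L_\zeta(\la)$ over the small quantum group, and
\begin{equation}\label{E:quantum}
\ch T_\zeta(\la^\dagger+p\gamma)=\ch T_\zeta(\la^\dagger)\,\chi(\gamma)^{(1)}
\end{equation}
(see \cite{A1} and \cite[II.H]{J}). Brauer--Humphreys reciprocity in the two settings, together with reduction modulo $p$, gives coefficientwise inequalities
\begin{equation}\label{E:sandwich}
\ch T_\zeta(\la^\dagger)\ \le\ \ch\hQ(\la)\ \le\ \ch T(\la^\dagger).
\end{equation}
It also shows that (L) holds if and only if the first inequality is an equality for all $\la\in X_1$.

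We need the following case of \cite{S}: since $p\ge h-2$,
\begin{equation}\label{E:stable}
\ch T(\la^\dagger+p\sigma)=\ch\hQ(\la)\,\chi(\sigma)^{(1)}\qquad(\la\in X_1).
\end{equation}

Let $\mathrm{Gr}$ be the affine Grassmannian whose Satake category, with coefficients in $\Bbbk$, is the category of $G$-modules. We work with parity complexes on $\mathrm{Gr}$ that are equivariant for an Iwahori subgroup \cite{JMW1}, and $\Hom$ denotes morphisms of degree zero. Their split Grothendieck group is the spherical module $\mathcal M$ for the Hecke algebra of $W_{\rm ext}$. The Iwahori orbits can be labelled by $Y$ in such a way that the facts below hold. For $y\in Y$ we write $\ell(y)$ for the dimension of the orbit, $\cE_y$ for the indecomposable parity complex, and $b_y\in\mathcal M$ for the Kazhdan--Lusztig basis element.

\begin{itemize}
\item[(S1)] We have $[\cE_y]=b_y+\sum_{\ell(z)<\ell(y)}a_zb_z$, with $a_z\in\mathbb Z_{\ge0}[v^{\pm1}]$ invariant under $v\mapsto v^{-1}$ \cite{JW}.
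\item[(S2)] There is an embedding of $\mathcal M$ into the antispherical module that takes $b_y$ and $[\cE_y]$ to the canonical and $p$-canonical basis elements indexed by $y$ \cite{RW2}. By \cite{Soe} and \cite{AMRW}, specializing $v=1$ then sends $b_y$ to $\ch T_\zeta(y)$ and $[\cE_y]$ to $\ch T(y)$.
\item[(S3)] Right convolution $\cF\mapsto\cF*V$ with the Satake sheaf of a $G$-module $V$ is an action of the tensor category of $G$-modules. It is exact on perverse sheaves, in both variables \cite{G}. If $V$ is tilting, it preserves parity complexes \cite{JMW2,MR}, and acts on $\mathcal M$ through $\ch V$.
\item[(S4)] For $\la\in\Lambda$ and $\gamma\in X_+$ we have $b_{\la^\dagger}\cdot\chi(\gamma)=b_{\la^\dagger+p\gamma}$ and $\ell(\la^\dagger+p\gamma)=\ell(\la^\dagger)+\langle\gamma,2\rho^\vee\rangle$. This is due to Lusztig; see \cite{AR2}.
\end{itemize}

\section{Descent from the stable range}

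Call a parity complex \emph{level} if its class is $\sum a_yb_y$ with all $a_y\in\mathbb Z_{\ge0}$. By (S1), a direct summand of a level complex is level. By (S3) and (S4), so is the convolution of a level complex with a tilting module.

\begin{lemma}\label{L:hom}
Let $\cF$ and $\cF'$ be level, with classes $\sum a_yb_y$ and $\sum a'_yb_y$. Then $\Hom(\cF,\cF')$ has dimension $\sum a_ya'_y$. It is spanned by maps that factor through some $\cE_y$ with $a_ya'_y\ne0$.
\end{lemma}

\begin{proof}
Let $j_y$ be the inclusion of the orbit labelled by $y$. Filtering by orbits gives a filtration of $\Hom^\bullet(\cF,\cF')$ with subquotients $\Hom^\bullet(j_y^*\cF,j_y^!\cF')$ \cite[\S2.2]{JMW1}. Every element of such a subquotient is represented by a sum of composites $\cF\to\cE_y[i]\to\cF'[j]$, because maps from $j_y^*\cF$ to a constant sheaf, and from a constant sheaf to $j_y^!\cF'$, extend to $\cE_y$.

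The coefficient of the standard basis element $y$ in $b_z$ is $1$ if $z=y$, and lies in $v\mathbb Z[v]$ otherwise. Hence the subquotient at $y$ lives in degrees $\ge0$. Its degree zero part has dimension $a_ya'_y$, and is spanned by composites with $i=0$.
\end{proof}

\begin{lemma}\label{L:ff}
Let $\mu\in\Lambda$ and suppose that $[\cE_{\mu^\dagger}]=b_{\mu^\dagger}$. Then $V\mapsto\cE_{\mu^\dagger}*V$ is fully faithful on tilting modules, and $\cE_{\mu^\dagger}*T(\gamma)\cong\cE_{\mu^\dagger+p\gamma}$ for all $\gamma\in X_+$.
\end{lemma}

\begin{proof}
The hypothesis makes $\cE_{\mu^\dagger}$ perverse. The functor is therefore exact, and it kills no nonzero module, so it is faithful. For $V$ tilting,
\begin{equation}\label{E:class}
[\cE_{\mu^\dagger}*V]=\sum_\eta (V:\nabla(\eta))\,b_{\mu^\dagger+p\eta}.
\end{equation}
By Lemma \ref{L:hom}, $\Hom(\cE_{\mu^\dagger}*V,\cE_{\mu^\dagger}*V')$ has dimension $\sum_\eta(V:\nabla(\eta))(V':\nabla(\eta))$ for $V,V'$ tilting. This equals $\dim\Hom_G(V,V')$, so the functor is full. In particular $\cE_{\mu^\dagger}*T(\gamma)$ has a local endomorphism ring, and \eqref{E:class} identifies it.
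\end{proof}

The next proposition is the descent step.

\begin{prop}\label{P:descent}
Let $\la\in\Lambda$. Suppose that $[\cE_{\mu^\dagger}]=b_{\mu^\dagger}$ for all $\mu\in\Lambda$ with $\ell(\mu^\dagger)<\ell(\la^\dagger)$, and that $\ch\hQ(\la)=\ch T_\zeta(\la^\dagger)$. Then $[\cE_{\la^\dagger}]=b_{\la^\dagger}$.
\end{prop}

\begin{proof}
Write $\cE=\cE_{\la^\dagger}$. We may assume that $\ell(\la^\dagger)>0$.

\emph{Step 1: $\cE$ is level.} The alcoves of the weights $\mu^\dagger$ are those in the translate by $p\rho$ of the fundamental box. This region is convex and contains the alcove of length zero. So the alcove of $\la^\dagger$ has a neighbour in the region whose length is smaller by one. Let $\kappa^\dagger$ be the corresponding weight and $s$ the type of the common wall. Then $\cE$ is a summand of the convolution of $\cE_{\kappa^\dagger}$ with the parity complex attached to $s$. By hypothesis this convolution has class $b_s\,b_{\kappa^\dagger}$, which is a combination of the $b_y$ with coefficients in $\mathbb Z_{\ge0}$. Thus
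\[
[\cE]=b_{\la^\dagger}+\sum_{\ell(y)<\ell(\la^\dagger)}a_yb_y,\qquad a_y\in\mathbb Z_{\ge0}.
\]
Suppose, for a contradiction, that some $a_y$ is nonzero. Choose such a $y$ of maximal length, and write $y=\mu^\dagger+p\nu$. Then $\ell(\mu^\dagger)<\ell(\la^\dagger)$, so $\mu\neq\la$, and Lemma \ref{L:ff} applies to $\cF:=\cE_{\mu^\dagger}$.

\emph{Step 2: $\cF*T(\nu+\sigma)$ is a summand of $\cE*\St$.} The complex $\cE*\St$ is level, with class
\[
b_{\la^\dagger+p\sigma}+\sum_z a_z\,b_z\cdot\chi(\sigma).
\]
It has $\cE_{\la^\dagger+p\sigma}$ as a summand. By \eqref{E:stable}, the hypothesis on $\la$, and \eqref{E:quantum},
\[
\ch T(\la^\dagger+p\sigma)=\ch T_\zeta(\la^\dagger+p\sigma).
\]
By (S1) and (S2) this forces $[\cE_{\la^\dagger+p\sigma}]=b_{\la^\dagger+p\sigma}$. A complementary summand therefore has class $\sum_za_z\,b_z\cdot\chi(\sigma)$. In this sum $b_{y+p\sigma}$ occurs, and no term of greater length does. By (S1), the complement has $\cE_{y+p\sigma}\cong\cF*T(\nu+\sigma)$ as a summand. Fix maps
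\[
\cF*T(\nu+\sigma)\xrightarrow{\ \iota\ }\cE*\St\xrightarrow{\ \pi\ }\cF*T(\nu+\sigma),\qquad\pi\iota=\mathrm{id}.
\]

\emph{Step 3: factoring $\iota$ and $\pi$.} Put $V=T(\nu+\sigma)\otimes\St^*$, a tilting module. By adjunction, $\iota$ factors through $\iota'*\mathrm{id}_{\St}$ for some $\iota'\colon\cF*V\to\cE$. By Lemma \ref{L:hom} and \eqref{E:class}, $\iota'$ is a sum of maps factoring through complexes $\cE_{\mu^\dagger+p\eta}\cong\cF*T(\eta)$ with $a_{\mu^\dagger+p\eta}\neq0$. By the choice of $y$ and (S4), each such $\eta$ satisfies
\begin{equation}\label{E:height}
\langle\eta,2\rho^\vee\rangle\le\langle\nu,2\rho^\vee\rangle .
\end{equation}
The same reasoning applies to $\pi$. We obtain modules $U$ and $U'$, each a direct sum of modules $T(\eta)$ satisfying \eqref{E:height}, and maps
\[
\cF*U\xrightarrow{\ \iota''\ }\cE\xrightarrow{\ \pi''\ }\cF*U',
\]
such that $\iota$ factors through $\iota''*\mathrm{id}_{\St}$ and $\pi$ factors through $\pi''*\mathrm{id}_{\St}$.

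By Lemma \ref{L:ff}, $\pi''\iota''=\mathrm{id}_\cF*g$ for some $g\in\Hom_G(U,U')$. Applying that lemma once more, the identity of $T(\nu+\sigma)$ factors through
\[
g\otimes\mathrm{id}\colon U\otimes\St\to U'\otimes\St .
\]

\emph{Step 4: conclusion.} By \eqref{E:height}, the weight space of weight $\nu+\sigma$ in $U\otimes\St$ is $U_\nu\otimes\St_\sigma$. So $g$ is nonzero on $U_\nu$. Again by \eqref{E:height}, $U_\nu$ and $U'_\nu$ are spanned by the highest weight lines of the summands isomorphic to $T(\nu)$. Hence some component $T(\nu)\to T(\nu)$ of $g$ is nonzero on the highest weight line, and is therefore an isomorphism. It follows that $\cF*T(\nu)\cong\cE_y$ is a summand of $\cE$. This is impossible, since $\cE$ is indecomposable and $y\ne\la^\dagger$.
\end{proof}

\begin{theorem}\label{T:length}
Let $m\ge0$, and let $\Lambda_m=\{\la\in\Lambda\mid\ell(\la^\dagger)\le m\}$. The following are equivalent.
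\begin{itemize}
\item[(i)] $\ch\hQ(\la)=\ch T_\zeta(\la^\dagger)$ for all $\la\in\Lambda_m$.
\item[(ii)] $[\cE_{\la^\dagger}]=b_{\la^\dagger}$ for all $\la\in\Lambda_m$.
\item[(iii)] $\ch T(\la^\dagger)=\ch T_\zeta(\la^\dagger)$ for all $\la\in\Lambda_m$.
\end{itemize}
If they hold, then $T(\la^\dagger)\cong\hQ(\la)$ over $G_1T$ for all $\la\in\Lambda_m$.
\end{theorem}

\begin{proof}
Proposition \ref{P:descent} and induction on length give (i)$\Rightarrow$(ii), and (S2) gives (ii)$\Rightarrow$(iii). If (iii) holds, both inequalities in \eqref{E:sandwich} are equalities. This gives (i), and also the last assertion, since $\hQ(\la)$ is a summand of $T(\la^\dagger)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}, except for part (c)]
Condition (T) implies (L) by \eqref{E:sandwich}. Assume (L). By Theorem \ref{T:length}, both inequalities in \eqref{E:sandwich} are equalities for $\la\in\Lambda$. The translation principle extends this to all $\la\in X_1$. Indeed, translation out of a facet takes each of the three modules in \eqref{E:sandwich} to the corresponding module for one and the same regular weight, and multiplies their dimensions by the same factor; see \cite[II.11.10, II.E.11]{J}, whose proofs apply equally to the quantum group. This proves (T), and (a) for $r=1$.

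The case of general $r$ follows from the tensor product formulas for tilting modules and for projective $G_r$-modules \cite[II.E.9, II.11.16]{J}. Finally, (a) implies (b) by a theorem of Kildetoft and Nakano \cite[Theorem 9.4.1]{KN}.
\end{proof}

\section{Good $p$-filtrations}

In this section we assume (L). For $\la\in\Lambda$ put $P(\la)=T(\la^\dagger)$. We now know that $P(\la)\cong Q_1(\la)$ over $G_1$, and so \cite[II.E.9]{J}
\begin{equation}\label{E:donkin}
P(\la)\otimes T(\gamma)^{(1)}\cong T(\la^\dagger+p\gamma).
\end{equation}

Let $\mathcal C$ be the category of finite-dimensional $G$-modules whose composition factors have highest weights in $W_{\rm ext}\cdot0$. We use the graded version of $\mathcal C$ constructed by Achar and Riche \cite[Theorem 1.2]{AR1}. It is an abelian category $\widetilde{\mathcal C}$ with a shift $\langle1\rangle$, a duality that inverts the shift, a right action $*$ of the category of $G$-modules, and an exact functor $M\mapsto\overline M$ to $\mathcal C$. These satisfy
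\[
\bigoplus_j\Hom(M,N\langle j\rangle)\cong\Hom_G(\overline M,\overline N),\qquad\overline{M*V}\cong\overline M\otimes V^{(1)},
\]
functorially. The modules $\nabla(z)$ and $T(z)$ in $\mathcal C$ have lifts, and we write $\tT(z)$ for the self-dual lift of $T(z)$. By \cite{AMRW}, the graded multiplicities of these lifts are the antispherical $p$-Kazhdan--Lusztig polynomials ${}^pn_{z,y}$. Thus, with a suitable choice of direction for the shift,
\begin{equation}\label{E:graded}
\sum_j\dim\Hom(\tT(y),\tT(y')\langle j\rangle)\,v^j=\sum_z{}^pn_{z,y}\,{}^pn_{z,y'} .
\end{equation}
Put $\tP(\la)=\tT(\la^\dagger)$. By \eqref{E:donkin} and self-duality, $\tP(\la)*T(\gamma)\cong\tT(\la^\dagger+p\gamma)$.

For $\mu\in\Lambda$ and $M\in\widetilde{\mathcal C}$, define a $G$-module
\[
H_\mu(M)=\Hom_{G_1}(P(\mu),\overline M)^{(-1)} .
\]
The functor $H_\mu$ is exact, and $\dim H_\mu(M)$ is the multiplicity of $L(\mu)$ in $\overline M$ as a $G_1$-module. We have $\Hom_G(V,H_\mu(M))\cong\bigoplus_j\Hom(\tP(\mu)*V,M\langle j\rangle)$, naturally in $V$. By Yoneda's lemma there is a decomposition of $G$-modules
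\[
H_\mu(M)=\bigoplus_jH_\mu^j(M),\qquad\Hom_G(V,H^j_\mu(M))=\Hom(\tP(\mu)*V,M\langle j\rangle).
\]
It is natural in $M$, so each $H^j_\mu$ is exact. By adjunction, $H^j_\mu(M*V)\cong H^j_\mu(M)\otimes V$.

\begin{lemma}\label{L:positive}
\begin{itemize}
\item[(1)] If $\overline M$ has a good filtration, then so does each $H^j_\mu(M)$.
\item[(2)] We have $H^j_\mu(\tP(\la))=0$ for $j<0$. Moreover $H^0_\mu(\tP(\la))$ is $\Bbbk$ if $\mu=\la$, and is zero otherwise.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The module $P(\mu)$ is a summand of $T\otimes\St$ for some tilting module $T$, and $\St\otimes\Delta(\gamma)^{(1)}\cong\Delta(\sigma+p\gamma)$. So $P(\mu)\otimes\Delta(\gamma)^{(1)}$ has a Weyl filtration. As $P(\mu)$ is projective over $G_1$,
\[
\Ext^1_G(\Delta(\gamma),H_\mu(M))\cong\Ext^1_G(P(\mu)\otimes\Delta(\gamma)^{(1)},\overline M)=0
\]
for all $\gamma\in X_+$. Hence $H_\mu(M)$ has a good filtration, and so do its summands.

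(2) By Theorem \ref{T:length}, Lemma \ref{L:ff} and (S2),
\[
{}^pn_{z,\mu^\dagger+p\gamma}=\sum_\eta(T(\gamma):\nabla(\eta))\,n_{z,\mu^\dagger+p\eta},
\]
where $n_{z,y}$ is the ordinary antispherical Kazhdan--Lusztig polynomial. Substitute this in \eqref{E:graded}. In view of (1), and since the matrix $(T(\gamma):\nabla(\eta))$ is unitriangular, we obtain
\begin{equation}\label{E:cartan}
\sum_j\bigl(H^j_\mu(\tP(\la)):\nabla(\eta)\bigr)v^j=\sum_zn_{z,\mu^\dagger+p\eta}\,n_{z,\la^\dagger}.
\end{equation}
Now use that $n_{y,y}=1$ and that $n_{z,y}\in v\mathbb Z[v]$ for $z\neq y$.
\end{proof}

\begin{prop}\label{P:layers}
For every $M\in\widetilde{\mathcal C}$, the $G$-module $\overline M$ has a finite filtration whose subquotients are
\[
\bigoplus_{\mu\in\Lambda}L(\mu)\otimes H^d_\mu(M)^{(1)},\qquad d\in\mathbb Z .
\]
\end{prop}

\begin{proof}
The identity of $H^j_\mu(M)$ corresponds to a morphism
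\[
\mathrm{ev}_\mu^j\colon\ \tP(\mu)\langle-j\rangle*H^j_\mu(M)\longrightarrow M .
\]
Every morphism $\tP(\mu)\langle-j\rangle*V\to M$ factors through it, so it induces a surjection on $H^j_\mu$. Let $M_{\ge d}$ be the sum of the images of all $\mathrm{ev}^j_\mu$ with $j\ge d$. By Lemma \ref{L:positive}(2), the source of $\mathrm{ev}^j_\mu$ is killed by $H^i_\kappa$ for all $\kappa\in\Lambda$ and $i<j$. Therefore
\[
H^j_\mu(M_{\ge d})=\begin{cases}H^j_\mu(M)&\text{if }j\ge d,\\0&\text{if }j<d.\end{cases}
\]
An object killed by all the $H_\mu$ is zero. So the $M_{\ge d}$ form a finite filtration of $M$, and $M_d=M_{\ge d}/M_{\ge d+1}$ has $H_\mu(M_d)=H^d_\mu(M)$, concentrated in degree $d$.

Apply this first to $\tP(\mu)$. By Lemma \ref{L:positive}(2), the quotient $\tP(\mu)/\tP(\mu)_{\ge1}$ has a single $G_1$-composition factor, namely $L(\mu)$. Its underlying $G$-module is therefore $L(\mu)$.

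Returning to $M$, the maps $\mathrm{ev}^d_\mu$ induce a surjection onto $M_d$. The image of $\tP(\mu)_{\ge1}\langle-d\rangle*H^d_\mu(M)$ in $M_d$ is killed by all $H^i_\kappa$ with $i\le d$, so it is zero. We obtain a surjection of $G$-modules
\[
\bigoplus_{\mu}L(\mu)\otimes H^d_\mu(M)^{(1)}\longrightarrow\overline{M_d}.
\]
The two sides have the same $G_1$-composition factors, so this map is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(c)]
Let $r=1$. If $\la\in W_p\cdot0$, apply Proposition \ref{P:layers} and Lemma \ref{L:positive}(1) to a lift of $\nabla(\la)$.

Any other induced module has the form $T_0^\nu\nabla(w\cdot0)$, with $\nu$ in the closure of the fundamental alcove. Tensoring with $\nabla(\gamma)^{(1)}$ takes the linkage class of a weight $\eta$ to that of $\eta+p\gamma$. Hence $T_0^\nu(L(\mu)\otimes\nabla(\gamma)^{(1)})$ is the tensor product of $\nabla(\gamma)^{(1)}$ with a translate of $L(\mu)$ into the closure of the alcove of $\mu$. By \cite[II.7.15]{J}, this translate is zero or is a simple module with restricted highest weight. Since $T_0^\nu$ is exact, the case $r=1$ follows.

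For general $r$, apply the statement for $r-1$ to each $\nabla(\gamma)$, and use Steinberg's tensor product theorem.
\end{proof}

\section{Comparison with the range $p\ge2h-2$}

For $p\ge2h-2$, the equivalence of (L) and (T) is an immediate consequence of Donkin's conjecture, and this is how Andersen and Riche--Williamson pass between simple and tilting characters (see \cite{RW1,RW2}). The known proofs of the conjecture bound the weights of certain multiplicity spaces, so that these are forced to be semisimple. Such bounds are not available near $h$. In Section 3 they are replaced by the condition that a complex be level, which is exactly what the Kazhdan--Lusztig recursion supplies. In Section 4, the idea of obtaining a $p$-filtration from a positive grading is due to Parshall and Scott \cite{PS}, who construct the grading from the quantum group when $p\ge2h-2$. We take it from \cite{AR1} instead.

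The modules $H^j_\mu(\tP(\la))$ also lead to a necessary condition for Lusztig's formula that involves only ordinary Kazhdan--Lusztig polynomials of $W_{\rm ext}$.

\begin{cor}
Suppose that $p>h$ and that {\rm(L)} holds. Then, for all $\la,\mu\in\Lambda$, the coefficient of each power of $v$ in
\[
\sum_{\eta\in X_+}\Bigl(\sum_zn_{z,\mu^\dagger+p\eta}\,n_{z,\la^\dagger}\Bigr)\chi(\eta)
\]
is the character of a tilting $G$-module.
\end{cor}

\begin{proof}
By \eqref{E:cartan}, the coefficient of $v^j$ is the character of $H^j_\mu(\tP(\la))$. This module is a summand of $\Hom_{G_1}(P(\mu),P(\la))^{(-1)}$, which has a good filtration by Lemma \ref{L:positive}(1). On projective $G_1$-modules, invariants and coinvariants agree, since $G_1$ is unimodular and $G$ has no nontrivial characters. So the dual of $\Hom_{G_1}(P(\mu),P(\la))^{(-1)}$ is $\Hom_{G_1}(P(\la),P(\mu))^{(-1)}$, which also has a good filtration. Both modules are therefore tilting, and so are their summands.
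\end{proof}

The displayed expression does not depend on $p$, whereas the set of tilting characters does. The condition is empty when all the weights $\eta$ that occur lie in the closure of the lowest alcove, so it can have content only for primes within a constant multiple of $h$.

It remains to decide whether Donkin's conjecture survives, for $h<p<2h-4$, once Lusztig's formula has failed. By Theorem \ref{T:length}, it cannot fail at a smaller length than Lusztig's formula does.

\end{document}
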